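\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\CDH}{\textsf{CDH}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cl}{\overline}

\begin{document}

\title[Types of countable dense subsets and Baire spaces]{A separable topological vector space with fewer than $\cc$ types of countable dense subsets is a Baire space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 54E52, 46A03; Secondary: 54A35, 22A05}
\keywords{Countable dense homogeneity; types of countable dense subsets; Baire space; topological vector space}

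\begin{abstract}
Let $X$ be a separable Tikhonov space with fewer than $\cc$ types of countable dense subsets. We show that all compact subsets of meager open subsets of $X$ are scattered. Thus a separable topological vector space which is not Baire has at least $\cc$ types, and this bound is optimal. If $X$ is also homogeneous and has a nonclosed countable discrete subset, then $X$ is Baire exactly when it has a nonempty separable crowded Baire subspace. Under CH the hypothesis on discrete subsets cannot be omitted, even for countable dense homogeneous spaces. Finally, it is independent of ZFC whether the square of every countable dense homogeneous topological vector space is Baire.
\end{abstract}

\maketitle

\section{Introduction}

All spaces are assumed to be Tikhonov, and all vector spaces are real.

Countable dense subsets $D,D'$ of a space $X$ have the same \emph{type} if $h(D)=D'$ for some homeomorphism $h$ of $X$. A separable space with only one type is called \emph{countable dense homogeneous} (\CDH). We say that $X$ has \emph{few types} if it is separable and has fewer than $\cc$ types of countable dense subsets. A space is \emph{crowded} if it has no isolated points, and \emph{Baire} if none of its nonempty open subsets is meager.

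For metrizable spaces much is known about how these notions interact. Fitzpatrick and Zhou \cite{FZ} proved that all countable subsets of a meager metrizable \CDH\ space are $G_\delta$. Such spaces exist in ZFC, even among topological groups; see \cite{HHM} and \cite{AMZ}. Extending results of Hru\v{s}\'ak and van Mill \cite{HvM} and of Kunen, Medini and Zdomskyy \cite{KMZ}, Medvedev \cite{Me} showed that a separable metrizable space has $\cc$ types whenever one of its meager open subsets contains a Cantor set. His proof uses a countable dense $G_\delta$-set, which a nonmetrizable meager space need not have. For general spaces, Dobrowolski, Krupski and Marciszewski obtained two types.

\begin{thm}[{\cite[Theorem 3.1 and Corollary 3.4]{DKM}}]\label{DKM}
If the Cantor set embeds in a homogeneous \CDH\ space $X$, then $X$ is Baire. Consequently, \CDH\ topological vector spaces are Baire.
\end{thm}

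Our main result, Theorem \ref{main}, weakens all three hypotheses at once. Its first part says that \emph{in a space with few types, no meager open set contains a nonscattered compact set}. So one type is replaced by fewer than $\cc$ types, the Cantor set is replaced by any nonscattered compact space, and homogeneity is not needed. This contains both Theorem \ref{DKM} and Medvedev's theorem.

The second part replaces the Cantor set by a condition which is also necessary: \emph{a homogeneous space with few types and with a nonclosed countable discrete subset is Baire if and only if it has a nonempty separable crowded Baire subspace}. One would like to remove the assumption on discrete subsets. Theorem \ref{example} shows that this cannot be done in ZFC, even for \CDH\ spaces.

In the last section we turn to the conclusion of Theorem \ref{DKM} and ask whether it extends to products. Under the Invariant Ideal Axiom of Hru\v{s}\'ak and Shibakov \cite{HS}, every topological vector space with few types turns out to be metrizable, so its product with any Baire space is Baire. In contrast, under $\mathfrak p=\cc$ we construct a \CDH\ locally convex space with meager square.

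\section{Few types and doubly crowded sets}

A subset of $X$ is \emph{discrete} if it is discrete as a subspace. A set, or a family of sets, is \emph{invariant} if it is preserved by all homeomorphisms of $X$. We will use two elementary facts: the points of a countable discrete set have pairwise disjoint open neighborhoods, and a finite union of discrete sets is scattered. The concatenation of finite sequences $s,r$ is written $sr$.

\begin{definition}
A point $x$ is a \emph{double limit} of a set $S$ if there are disjoint countable sets $T_0,T_1\subseteq S$ such that $T_0\cup T_1$ is discrete and $x\in\cl{T_0}\cap\cl{T_1}$. A set $S$ is \emph{doubly crowded} if each of its points is a double limit of $S$.
\end{definition}

In this situation $x\notin T_0\cup T_1$. Unions and relatively open subsets of doubly crowded sets are doubly crowded. Each countable subset of a doubly crowded set $Y$ lies in a countable doubly crowded subset of $Y$. As in \cite{DKM}, a set $S$ is \emph{sequentially crowded} if each of its points is the limit of a nontrivial sequence from $S$. Such sets are doubly crowded.

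The aim of this section is the following general position theorem.

\begin{thm}\label{position}
Let $X$ have few types. Let $Q\subseteq X$ be a countable set such that the union of its images under all homeomorphisms of $X$ is doubly crowded. Let $W$ be an open set meeting $Q$, and let $A_n$, $n\in\omega$, be nowhere dense in $X$. Then there are a nonempty relatively open set $O\subseteq Q$ and a homeomorphism $h$ of $X$ such that $h(O)\subseteq W$ and $h(O)\cap A_n$ is scattered for every $n$.
\end{thm}

We need four lemmas. The first is a substitute for the Mazurkiewicz--Sierpi\'nski theorem on countable subsets of the Cantor set.

\begin{lem}\label{coding}
Let $Y$ be a nonempty doubly crowded subset of an open set $U\subseteq X$. Then there are disjoint countable sets $T_0,T_1\subseteq Y$, pairwise disjoint open neighborhoods $V_t\subseteq U$ of the points $t\in T_0\cup T_1$, and a family $\cS$ of $\cc$ pairwise nonhomeomorphic countable subsets of $Y\cap\cl{T_0}\cap\cl{T_1}$. The members of $\cS$ miss all the sets $V_t$.
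\end{lem}

\begin{proof}
Let $y\in Y$. Take two sets witnessing that $y$ is a double limit of $Y$, separate their points by disjoint open sets, and apply the definition again inside each of these open sets. We obtain four disjoint countable subsets of $Y$ with discrete union, each having $y$ in its closure.

Hence we can recursively choose points $y_s\in Y$ and open sets $U_s\ni y_s$, for $s\in\omega^{<\omega}$, such that $U_\emptyset=U$, the sets $U_{sn}$, $n\in\omega$, are pairwise disjoint subsets of $U_s\setminus\{y_s\}$, and
$$y_s\in\cl{\{y_{sn}:n\in N_j\}}\quad\text{for } j<4,\qquad\text{where } N_j=\{4k+j:k\in\omega\}.$$
Put $N=N_0\cup N_1$ and $T_i=\{y_{sn}:s\in N^{<\omega},\ n\in N_{2+i}\}$. The corresponding sets $U_{sn}$ are pairwise disjoint and serve as the $V_t$. Each $V_t$ misses one of $T_0,T_1$, so it misses $\cl{T_0}\cap\cl{T_1}$. This intersection contains $y_s$ for every $s\in N^{<\omega}$.

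For $0\le j<m$ define
\begin{align*}
R_m&=\{y_s:s\in N_0^{<\omega},\ s\ne\emptyset,\ s(0)=4m\},\\
L_{m,j}&=\{y_{snr}:y_s\in R_m,\ n\in N_1,\ r\in N^{m-1-j}\},
\end{align*}
and let $S_m=R_m\cup\bigcup_{j<m}L_{m,j}$. The $j$-th Cantor--Bendixson level of $S_m$ is $L_{m,j}$ for $j<m$, and is empty for $j\ge m$. The perfect kernel of $S_m$ is $R_m$, and it lies in the closure of each $L_{m,j}$.

For $A\subseteq\omega\setminus\{0\}$ the set $S_A=\bigcup_{m\in A}S_m$ is a topological sum. So $m\in A$ if and only if some point of the perfect kernel of $S_A$ is in the closure of level $m-1$ but not in the closure of level $m$. Therefore the spaces $S_A$ are pairwise nonhomeomorphic.
\end{proof}

The next two lemmas adapt an idea used for metrizable spaces in \cite{HvM} and \cite{Me}: one obtains many types by placing a countable set where homeomorphisms can recognize it.

\begin{lem}\label{invariant}
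Let $X$ have few types, and let $Y\subseteq X$ be invariant and doubly crowded. Then there are an invariant open set $V$ with $Y\subseteq\cl V$ and a countable doubly crowded set $P\subseteq Y\cap V$ which is dense in $V$.
\end{lem}

\begin{proof}
The set $V=\bigcup\{\Int\cl C: C\subseteq Y\text{ is countable}\}$ is open and invariant. By separability, countably many of the sets $\Int\cl C$ have a union dense in $V$. Thus some countable subset of $Y\cap V$ is dense in $V$, and we enlarge it to $P$.

Let $D$ be a countable dense subset of $X$. The interior of the closure of $D\cap(Y\setminus V)$ lies both in $V$ and in $X\setminus V$, so it is empty. Hence $D'=D\setminus(Y\setminus V)$ is dense. If $Y\setminus\cl V$ is nonempty, apply Lemma \ref{coding} to it. For $S\in\cS$, the set $D'\cup S$ meets the invariant set $Y\setminus V$ exactly in $S$. This gives $\cc$ types, a contradiction.
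\end{proof}

For a family $\cA$ and a set $D$, let $D^{\cA}$ be the union of the members of $\cA$ contained in $D$.

\begin{lem}\label{local}
Let $X$ have few types, and let $V$ be an open set with a dense doubly crowded subset. Let $\cA$ be an invariant family closed under taking relatively open subsets. If $V\subseteq\cl{E^{\cA}}$ for some countable set $E$, then $V\subseteq\cl{D^{\cA}}$ for every countable set $D$ with $V\subseteq\cl D$.
\end{lem}

\begin{proof}
Write $\Omega(C)=\Int\cl{C^{\cA}}$. For open $O$ we have $C^{\cA}\cap O=(C\cap O)^{\cA}$. Hence $\Omega(C)\cap O$ depends only on $C\cap O$, and changing $C$ on a nowhere dense set does not change $\Omega(C)$. Adding points outside $V$, we may assume that $D$ is dense in $X$.

Suppose that a nonempty open set $U\subseteq V$ misses $D^{\cA}$. Apply Lemma \ref{coding} inside $U$, and put
$$G=\bigcup_{t\in T_0}V_t,\qquad C=(D\setminus G)\cup(E\cap G).$$
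Then $C$ is dense in $X$. The open set $\Omega(C)$ contains $T_0$ and misses $T_1$, so its boundary $B$ contains every $S\in\cS$. The sets $C_S=(C\setminus B)\cup S$ are countable and dense, and $\Omega(C_S)=\Omega(C)$. Thus $S$ is the intersection of $C_S$ with the boundary of $\Omega(C_S)$. A homeomorphism taking $C_S$ onto $C_{S'}$ must therefore take $S$ onto $S'$. This gives $\cc$ types, a contradiction.
\end{proof}

\begin{lem}\label{good}
Let $X$ have few types, and let $P$ be a countable doubly crowded dense subset of an invariant open set $V$. Then the points of $P$ which are double limits of every countable dense subset of $X$ form a dense subset of $V$. If $P$ is sequentially crowded, the same holds with limits of nontrivial sequences in place of double limits.
\end{lem}

\begin{proof}
Let $\cA$ be the family of doubly crowded sets, so that $D^{\cA}$ is the largest doubly crowded subset of $D$. By Lemma \ref{local}, $V\subseteq\cl{D^{\cA}}$ for every countable dense set $D$.

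Suppose that, for some nonempty open $U\subseteq V$, no point of $P\cap U$ has the required property. Apply Lemma \ref{coding} to $P\cap U$ and $U$. Put $T=T_0\cup T_1$ and $G=\bigcup_{t\in T}V_t$. For $t\in T$ choose a countable dense set $D_t$ of which $t$ is not a double limit. Then $t\notin D_t^{\cA}$, so the set
$$C=(P\setminus\cl G)\cup\bigcup_{t\in T}(D_t^{\cA}\cap V_t)$$
misses $\cl T$. It is doubly crowded and dense in $V$.

Fix a countable dense set $D$. For $S\in\cS$ consider the countable dense set $C_S=(D\setminus V)\cup C\cup T\cup S$. Since $C_S\cap V_t\subseteq D_t\cup\{t\}$, no $t\in T$ is a double limit of $C_S$. Hence $M_S=(C_S\cap V)\setminus C_S^{\cA}$ satisfies $T\subseteq M_S\subseteq T\cup S\subseteq\cl T$, and therefore
$$C_S\cap V\cap\cl{M_S}=T\cup S.$$
The set of nonisolated points of $T\cup S$ is $S$. As $V$ is invariant, the type of $C_S$ determines $S$ up to homeomorphism. This gives $\cc$ types, a contradiction.

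For the last assertion, use the same argument with $\cA$ the family of sequentially crowded sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{position}]
We may assume that the sets $A_n$ are closed and increasing. Let $Y$ be the union of the images of $Q$, and take $V$ and $P$ from Lemma \ref{invariant}. Since $Q\subseteq\cl V$, the set $W$ meets $V$.

By Lemma \ref{good} there is a dense subset $\{d_n:n\in\omega\}$ of $V$ whose points are double limits of every countable dense subset of $X$. In particular, there are countable discrete sets $B_n\subseteq X\setminus A_n$ with $d_n\in\cl{B_n}$. Following \cite[Lemma 3.6]{DKM}, where the $B_n$ are convergent sequences, put $D=\bigcup_nB_n$. Then $V\subseteq\cl D$, and $D\cap A_n\subseteq\bigcup_{m<n}B_m$ is scattered.

Let $\cA$ consist of all sets $h(O)$, where $O$ is open in $Q$ and $h$ is a homeomorphism of $X$. Countably many images of $Q$ cover $P$, and their union $E$ satisfies $E^{\cA}=E\supseteq P$. By Lemma \ref{local}, some member of $\cA$ is contained in $D$ and meets $W$. Its intersection with $W$ is the required set $h(O)$.
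\end{proof}

\section{Few types and Baire spaces}

We can now state the main theorem.

\begin{thm}\label{main}
Let $X$ be a separable space with fewer than $\cc$ types of countable dense subsets.
\begin{enumerate}[(a)]
\item Every compact set contained in a meager open subset of $X$ is scattered.
\item Suppose that $X$ is homogeneous and has a nonclosed countable discrete subset. Then $X$ is Baire if and only if it contains a nonempty separable crowded Baire subspace.
\end{enumerate}
\end{thm}

An infinite countably compact space has a nonclosed countable discrete subset and is Baire. So we obtain the following.

\begin{cor}\label{homogeneous}
A homogeneous space with few types is Baire, provided it contains a nonscattered compact set, or a nonempty separable crowded countably compact set.
\end{cor}

In a nonzero topological vector space, and in an infinite product of spaces with at least two points each, every nonempty open set contains a Cantor set. Hence part (a) strengthens Corollary 3.4 and Theorem 4.1 of \cite{DKM}.

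\begin{cor}\label{tvs}
Let $X$ be a topological vector space, or an infinite product of spaces with at least two points each. If $X$ is separable and not Baire, then it has at least $\cc$ types of countable dense subsets.
\end{cor}

This applies to $C_p(M)$ for every nondiscrete separable metrizable space $M$, and to every infinite-dimensional separable Banach space with its weak topology; see \cite[Propositions 5.1 and 3.9]{DKM}. The bound is optimal, since a separable metrizable space has at most $\cc$ countable subsets.

To deduce Theorem \ref{main} from Theorem \ref{position}, we have to find doubly crowded sets. They need not exist in general (the space $\beta\omega$ has no double limits), so we use the bound on the number of types again.

\begin{lem}\label{compact}
If $X$ has few types, then every nonscattered compact set $K\subseteq X$ contains a nonempty countable doubly crowded set.
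\end{lem}

\begin{proof}
First, $|X|\le\cc$; this observation goes back to Arhangel'skii and van Mill \cite{AvM}. Indeed, fix a countable dense set $D$ and a representative $D'$ of each type. For each $D'$ there are at most $\cc$ homeomorphisms $g$ with $g(D)\subseteq D'$. Considering the type of $D\cup\{x\}$, we see that every $x\in X$ lies in one of the countable sets $g^{-1}(D')$.

Being compact and nonscattered, $K$ admits a continuous surjection $f:K\to[0,1]$. Choose distinct points $r_s\in[0,1]$, $s\in\omega^{<\omega}$, with $\lim_nr_{sn}=r_s$. For a free ultrafilter $u$ on $\omega$, let $\mathrm{Seq}(u)$ be the set $\omega^{<\omega}$ in which $U$ is open if $\{n:sn\in U\}\in u$ for all $s\in U$. It is well known that this space is Tikhonov and extremally disconnected; see \cite{DGS}. The map $s\mapsto r_s$ is continuous on it, so it extends to $\beta\,\mathrm{Seq}(u)$.

By Gleason's theorem \cite{Gl}, maps from compact extremally disconnected spaces lift through continuous surjections of compact spaces. We get a continuous map $\varphi_u:\mathrm{Seq}(u)\to K$ with $f(\varphi_u(s))=r_s$. There are $2^{\cc}$ free ultrafilters and only $\cc$ functions $\omega^{<\omega}\to K$. Hence $\varphi_u=\varphi_v=\varphi$ for some $u\ne v$.

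Pick $A\in u\setminus v$. For each $s$, the points $\varphi(sn)$ are distinct and form a discrete set, because their images under $f$ do. The point $\varphi(s)$ is in the closure of both $\{\varphi(sn):n\in A\}$ and $\{\varphi(sn):n\notin A\}$. So the range of $\varphi$ is doubly crowded.
\end{proof}

The next proof uses Frol\'ik's method of comparing ultrafilters at a point \cite{Fr}. Two ultrafilters are \emph{isomorphic}, written $u\cong v$, if a bijection between members of $u$ and $v$ carries one to the other. Recall that $f(v)\cong v$ only if $f$ is one-to-one on some member of $v$; see \cite[\S9]{CN}.

\begin{lem}\label{frolik}
A homogeneous space $X$ with few types and with a nonclosed countable discrete subset is doubly crowded.
\end{lem}

\begin{proof}
Suppose not. By homogeneity, $X$ is crowded and has no double limits. So if $T$ is countable and discrete and $x\in\cl T\setminus T$, then the traces on $T$ of the neighborhoods of $x$ form an ultrafilter $v(T,x)$. It consists of the sets $A\subseteq T$ with $x\in\cl A$. If $T'$ is also countable and discrete, we claim that
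\begin{equation}\label{RF}
T\subseteq\cl{T'}\setminus T'\quad\text{implies}\quad v(T',x)\not\cong v(T,x).
\end{equation}
Take disjoint open neighborhoods $V_t$ of the points $t\in T$, and a function $f:T'\to T$ equal to $t$ on $T'\cap V_t$. Then $f(v(T',x))=v(T,x)$. Every open set $U\ni x$ contains some $t\in T$, and $U\cap V_t\cap T'$ is infinite. So $f$ is one-to-one on no member of $v(T',x)$, which proves \eqref{RF}.

Fix one ultrafilter $u$ of the form $v(T,x)$. Call $y$ a \emph{$u$-limit} of $S$ if $v(T,y)\cong u$ for some countable discrete $T\subseteq S$ with $y\in\cl T\setminus T$. Call $S$ \emph{$u$-crowded} if all its points are $u$-limits of $S$. By homogeneity $X$ is $u$-crowded, so it has a countable dense $u$-crowded subset $P$. Next,
\begin{equation}\label{sides}
\text{if $F$ is closed, no point is a $u$-limit of both $F$ and $X\setminus F$.}
\end{equation}
Indeed, let $T\subseteq F$ and $T'\subseteq X\setminus F$ be witnesses for a point $y$. The set $(T\setminus\cl{T'})\cup T'$ is discrete and $y$ is not a double limit. Hence $T\cap\cl{T'}\in v(T,y)$, and \eqref{RF} applied to $T\cap\cl{T'}$ and $T'$ gives a contradiction.

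Choose points $y_s$ and open sets $U_s\ni y_s$, $s\in\omega^{<\omega}$, such that the sets $U_{sn}$ are pairwise disjoint subsets of $U_s\setminus\{y_s\}$, and $y_s$ is a $u$-limit of $\{y_{sn}:n\in\omega\}$. Put $x=y_\emptyset$. For $g:\omega\to\omega$ let
$$T_g=\{y_s:s\neq\emptyset,\ |s|=1+g(s(0))\},\qquad S_g=T_g\cup\{x\},\qquad F_g=\cl{T_{g+1}}.$$
Each $T_g$ is discrete and has $x$ in its closure. The set $F_g$ is nowhere dense, and every point of $S_g$ is a $u$-limit of $F_g$.

Consider the countable dense set $D_g=(P\setminus F_g)\cup S_g$. Its largest $u$-crowded subset $C$ contains $P\setminus F_g$. Moreover $C\cap S_g=\emptyset$, since an isolated point of the scattered set $C\cap S_g$ would be a $u$-limit of $P\setminus F_g$, contrary to \eqref{sides}. So the type of $D_g$ determines $S_g$ up to homeomorphism, and hence $v(T_g,x)$ up to isomorphism.

If $g(n)<g'(n)$ for all $n\ge n_0$, then the set $\{y_s\in T_g:s(0)\ge n_0\}$ belongs to $v(T_g,x)$ and lies in $\cl{T_{g'}}\setminus T_{g'}$. By \eqref{RF}, the sets $D_g$ and $D_{g'}$ have different types. The functions $n\mapsto\lfloor rn\rfloor$, for real $r>0$, now give $\cc$ types, a contradiction.
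\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $Q$ is as in Theorem \ref{position}, is crowded, and is dense in a Baire subspace $K$. We claim that no open set $W$ meeting $Q$ is meager. Otherwise $W\subseteq\bigcup_nA_n$ with $A_n$ closed and nowhere dense. Take $h$ and $O$ from Theorem \ref{position}, and write $O=Q\cap U$ with $U$ open. The crowded set $h(O)$ is dense in the nonempty Baire space $h(K\cap U)\cap W$. Some $A_n$ contains a nonempty open subset of this space, so $h(O)\cap A_n$ is not scattered. This contradiction proves the claim.

For (a), let a meager open set contain a nonscattered compact set. Lemma \ref{compact} gives a nonempty countable doubly crowded subset $Q$ of this compact set, and the claim with $K=\cl Q$ gives a contradiction.

In (b), the space $X$ is separable and crowded, so the condition is necessary. Conversely, let $Q$ be a countable dense subset of a nonempty crowded Baire subspace. The images of $Q$ cover $X$, which is doubly crowded by Lemma \ref{frolik}. By the claim, the points of $Q$ have no meager neighborhoods. By homogeneity, $X$ is Baire.
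\end{proof}

\section{A meager \CDH\ space with a crowded pseudocompact subspace}

Pseudocompact spaces are Baire. So the next theorem shows that ZFC does not prove Theorem \ref{main}(b) without the assumption on discrete subsets, nor Corollary \ref{homogeneous} with ``pseudocompact'' in place of ``countably compact''. It also shows that, under CH, a meager \CDH\ space can have a countable subset which is not $G_\delta$.

\begin{thm}[CH]\label{example}
There is a zero-dimensional homogeneous meager \CDH\ space containing a nonempty separable crowded pseudocompact subspace.
\end{thm}

In a metrizable space, call a nonempty countable crowded set with compact closure a \emph{seed}. A set is \emph{thin} if it contains no seed, and \emph{fat} if its intersection with every nonempty open set contains a seed. Nonempty open subsets and dense subsets of seeds are seeds. It follows that finite unions of thin sets are thin.

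If $D$ is fat and $A$ is a compact subset of a nonempty clopen set $V$, then
\begin{equation}\label{seed}
\text{there is a seed $P\subseteq D\cap V$ with $A\subseteq\cl P$.}
\end{equation}
To see this, assume that $A\ne\emptyset$. For each $j\geq1$ cover $A$ by finitely many balls of radius $1/j$ centered in $A$. Choose a seed in $D\cap V$ inside each ball, and let $P$ be the union of all these seeds.

The following lemma is an application of the Knaster--Reichbach technique \cite{KR}.

\begin{lem}\label{fat}
Let $Z$ be a nonempty zero-dimensional separable metrizable space which is the union of compact nowhere dense sets $A_n$, $n\in\omega$. Then any two countable fat sets $D,E\subseteq Z$ have the same type.
\end{lem}

\begin{proof}
By the Baire Category Theorem, all compact subsets of $Z$ are nowhere dense. Consider a triple $(V,W,n)$ with $V,W$ nonempty and clopen. By \eqref{seed} there are Cantor sets $C,C'$ with $A_n\cap V\subseteq C\subseteq V$ and $A_n\cap W\subseteq C'\subseteq W$, in which $D$ and $E$, respectively, have dense traces. The Cantor set is \CDH, so there is a homeomorphism $f:C\to C'$ with $f(D\cap C)=E\cap C'$.

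Let $\{C_s:s\in2^{<\omega}\}$ be the standard base of $C\approx2^\omega$. Choose clopen sets $V_s$ such that $V_\emptyset=V$, $V_s\cap C=C_s$, the sets $V_{s0},V_{s1}$ are disjoint subsets of $V_s$, the set $R_s=V_s\setminus(V_{s0}\cup V_{s1})$ is nonempty, and $V_s$ lies within distance $2^{-|s|}$ of $C_s$ for $s\ne\emptyset$. Choose $W_s$ and $R'_s$ in the same way for the sets $f(C_s)\subseteq W$. The sets $R_s$ partition $V\setminus C$, and the sets $R'_s$ partition $W\setminus C'$. A bijection $V\to W$ which extends $f$ and maps each $R_s$ onto $R'_s$ maps each $V_s$ onto $W_s$. So it is continuous at the points of $C$, and its inverse is continuous at the points of $C'$.

Apply this construction to $(Z,Z,0)$, then to all the resulting triples $(R_s,R'_s,1)$, and so on. After step $n$, the set $A_n$ is covered by the domains, and also by the ranges, of the maps $f$ chosen so far. The union of all these maps is a homeomorphism of $Z$ taking $D$ onto $E$.
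\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $\mathbb Q=\{r_n:n\in\omega\}$, and let $C$ be a countable dense subset of $2^\omega$. Put
$$Z_0=\mathbb Q\times2^\omega,\qquad X_0=D=\mathbb Q\times C,\qquad Q=\{r_0\}\times C.$$
For $\alpha<\omega_1$ we construct increasing countable sets $I_\alpha$ and closed sets $Z_\alpha\subseteq Z_0\times2^{I_\alpha}$, which form an inverse system under the projections. In each $Z_\alpha$ we write $A_n$ for the compact preimage of $\{r_n\}\times2^\omega$.

We also construct a countable dense set $X_\alpha\subseteq Z_\alpha$ and a countable group $G_\alpha$ of homeomorphisms of $Z_\alpha$ preserving $X_\alpha$. For $\beta<\alpha$, the set $X_\beta$ and the group $G_\beta$ will be lifted coherently to $Z_\alpha$, with the action of $G_\beta$ on $X_\beta$ unchanged. Thus we regard $X_\beta\subseteq X_\alpha$ and $G_\beta\subseteq G_\alpha$. Finally, we construct increasing countable families $\cP_\alpha$ of subsets of $D$ such that:
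\begin{enumerate}
\item $Q\in\cP_\alpha$, and every member of $\cP_\alpha$ is a seed in $Z_\alpha$;
\item for $x\in X_\alpha$ and $n\in\omega$ there is $P\in\cP_\alpha$ which misses $A_n$ and accumulates at $x$ in $Z_\alpha$;
\item if $\beta<\alpha$ and $P\in\cP_\beta$ accumulates at $x\in X_\beta$ in $Z_\beta$, then it does so in $Z_\alpha$.
\end{enumerate}
By (1) and (2), each $D\setminus A_n$ is fat in $Z_\alpha$. So the sets $A_n$ are nowhere dense, and Lemma \ref{fat} applies to $Z_\alpha$. By (3) and the compactness of $2^{I_\alpha}$, members of $\cP_\beta$ remain seeds in $Z_\alpha$.

Let $G_0$ be trivial, and obtain $\cP_0$ from \eqref{seed}. At a limit stage take the inverse limit of the spaces and the unions of the other objects; this preserves (1)--(3). At successor stages we use CH and the usual bookkeeping. For each $\beta$, every set $S\subseteq X_\beta$ is treated at some stage $\alpha\ge\beta$. So is every sequence $(Q_n)$ of pairwise disjoint nonempty traces on $Q$ of clopen subsets of $Z_\beta$.

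Suppose that $S$ and $(Q_n)$ are treated at stage $\alpha$. If $S$ is fat in $Z_\alpha$, let $h$ be a homeomorphism of $Z_\alpha$ with $h(S)=D$; otherwise let $h$ be the identity. Pick $p_n\in Q_n$ and an accumulation point $z\in Z_\alpha$ of $\{p_n:n\in\omega\}$. The seed $\bigcup_nQ_n$ accumulates at $z$, while $z$ is in the closure of no $Q_n$. Let $G$ be the group generated by $G_\alpha\cup\{h\}$, and put $X'=G(X_\alpha\cup\{z\})$. Using \eqref{seed}, extend $\cP_\alpha\cup\{\bigcup_nQ_n\}$ to a countable family $\cP_{\alpha+1}$ of seeds contained in $D$, so that (2) holds in $Z_\alpha$ for all $x\in X'$. If $S$ is fat, put $Z_{\alpha+1}=Z_\alpha$, $X_{\alpha+1}=X'$ and $G_{\alpha+1}=G$.

If $S$ is not fat, take a nonempty open set $V\subseteq Z_\alpha$ with $S\cap V$ thin, and a point $x_0\in(D\cap V)\setminus S$. We define $c:X'\to2$ with $c=0$ on $S\cap V$ and $c(x_0)=1$, meeting the following requirements. Whenever $P\in\cP_{\alpha+1}$ accumulates at $x\in X'$, the set $U\ni x$ belongs to a fixed countable base, and $F\subseteq G$ is finite, there should be $p\in(P\cap U)\setminus\{x\}$ with $c(gp)=c(gx)$ for all $g\in F$.

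There are countably many requirements, and we meet them one at a time, adding finitely many points to the domain of $c$ at each step. First define $c$ on $Fx$ where it is still undefined. Shrink $U$ so that $gU\cap g'U=\emptyset$ whenever $g,g'\in F$ and $gx\ne g'x$. The set $\{x\}\cup\bigcup_{g\in F}g^{-1}(\operatorname{dom}c)$ is thin, so some point $p$ of the seed $P\cap U$ lies outside it. We can then put $c(gp)=c(gx)$ for $g\in F$. At the end, extend $c$ arbitrarily to $X'$.

Let $X_{\alpha+1}$ be the image of $X'$ under the map $x\mapsto(x,(c(gx))_{g\in G})$, and let $Z_{\alpha+1}$ be its closure in $Z_\alpha\times2^G$. This map is equivariant for the action $k(y,t)=(ky,(t(gk))_{g\in G})$, which defines the lift $G_{\alpha+1}$ of $G$. The requirements say that every $P\in\cP_{\alpha+1}$ keeps its accumulation points from $X'$, so (1)--(3) hold. The open set $\{(y,t):y\in V,\ t(\mathrm{id})=1\}$ contains $x_0$ and misses $S$. This completes the recursion.

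Let $X=\bigcup_\alpha X_\alpha$, as a subspace of the inverse limit of all the $Z_\alpha$. By (1)--(3), the set $Q$ is crowded and each $D\setminus A_n$ is dense in $X$. Thus $X$ is separable and meager. A countable dense set $S\subseteq X$ was treated at some stage. It was fat at that stage, since otherwise it would not be dense. So a homeomorphism of $X$ takes $S$ onto $D$, and $X$ is \CDH.

Let $K$ be the closure of $Q$ in $X$. If $K$ were not pseudocompact, it would have a locally finite sequence of pairwise disjoint nonempty open sets. These contain the terms of a sequence $(Q_n)$ treated at some stage. The corresponding point $z\in K$ lies in $\cl{\bigcup_nQ_n}\setminus\bigcup_n\cl{Q_n}$, contradicting local finiteness.

Finally, every \CDH\ space is a topological sum of homogeneous \CDH\ spaces \cite[Theorem 2.5]{FZ}. A summand of $X$ which meets $K$ is the required space.
\end{proof}

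We do not know whether the additional axiom is needed.

\begin{que}
Is there, in ZFC, a meager \CDH\ space with a nonempty separable crowded Baire subspace?
\end{que}

\section{Cartesian products of \CDH\ topological vector spaces}

A product of Baire topological vector spaces need not be Baire; see \cite{vMP}. For \CDH\ spaces the answer depends on set theory. Below, \textsf{IIA} denotes the Invariant Ideal Axiom, which is consistent with ZFC \cite{HS}, and $\mathfrak p$ is the pseudointersection number.

\begin{thm}[\textsf{IIA}]\label{metrizable}
A topological group with few types and with a nontrivial convergent sequence is metrizable.
\end{thm}

\begin{thm}[$\mathfrak p=\cc$]\label{square}
There is a \CDH\ locally convex space $E$ such that $E\times E$ is meager.
\end{thm}

The product of a second countable Baire space with any Baire space is Baire \cite{Ox}. Together with Corollary \ref{tvs}, the two theorems therefore give the following.

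\begin{cor}
Each of the following statements is independent of ZFC.
\begin{enumerate}[(a)]
\item The square of every \CDH\ topological vector space is Baire.
\item The product of a \CDH\ topological vector space and a Baire space is always Baire.
\item Every \CDH\ topological vector space is metrizable.
\end{enumerate}
The same is true for spaces with few types in place of \CDH\ spaces.
\end{cor}

Let us recall the terminology of \cite{HS}. Ideals contain all finite sets. A family is \emph{$\omega$-hitting} if, for any countably many infinite subsets of the underlying set, one of its members has infinite intersection with each of them. An ideal $\cI$ is \emph{tame} if no ideal Kat\v{e}tov below a restriction of $\cI$ to a positive set is $\omega$-hitting. That is, whenever $Y\notin\cI$ and all fibers of $f:Y\to\omega$ are in $\cI$, the ideal $\{A:f^{-1}(A)\in\cI\}$ is not $\omega$-hitting.

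The axiom concerns tame, weakly closed ideals, invariant under translations and inversion, on countable groomed groups. A group is groomed, in particular, if each of its dense subsets contains a nontrivial convergent sequence. The ideal of nowhere dense sets is invariant and, being generated by closed sets, weakly closed. So \textsf{IIA} includes the following statement, which is all that we use.

\smallskip
\emph{Let $H$ be a countable topological group in which every dense set contains a nontrivial sequence convergent in $H$. If the ideal $\cI$ of nowhere dense subsets of $H$ is tame, then one of the following holds:}
\begin{enumerate}[(i)]
\item \emph{there is a countable family $\mathcal N\subseteq\cI$ such that each nontrivial convergent sequence has infinite intersection with a member of $\mathcal N$;}
\item \emph{there is a countable family $\mathcal B$ of subsets of $H$, none of them in $\cI$, such that for each nonempty open $U$ some $B\in\mathcal B$ satisfies $B\setminus U\in\cI$.}
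\end{enumerate}

Hru\v{s}\'ak and Shibakov use this to show that separable Fr\'echet groups are metrizable. We follow their scheme, replacing the Fr\'echet property by Lemma \ref{good} and the diagonal argument of \cite[Lemma 2.5]{DKM}.

\begin{proof}[Proof of Theorem \ref{metrizable}]
The given group $G$ is sequentially crowded, so it has a countable dense sequentially crowded subset. By Lemma \ref{good} and homogeneity, every point of $G$ is the limit of a nontrivial sequence from any countable dense set. Let $H$ be a countable dense subgroup, and let $\cI$ be its ideal of nowhere dense sets.

Let $Y$ be a dense subset of an open set $U\subseteq H$, let $x\in U$, and let $N_0\subseteq N_1\subseteq\dots$ belong to $\cI$. We claim that some nontrivial sequence in $Y$ converges to $x$ and has finite intersection with each $N_n$. Write $U\setminus\{x\}=\{d_n:n\in\omega\}$. Since $(Y\setminus N_n)\cup(H\setminus U)$ is dense, there is a sequence $S_n\subseteq Y\setminus N_n$ converging to $d_n$. Since $\bigcup_nS_n\cup(H\setminus U)$ is dense, there is a nontrivial sequence $C\subseteq\bigcup_nS_n$ converging to $x$. Each $C\cap S_m$ is finite and $C\cap N_n\subseteq\bigcup_{m<n}S_m$. This proves the claim.

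Now let $Y\notin\cI$, and let $f:Y\to\omega$ have nowhere dense fibers. For each $x\in U=\Int_H\cl Y$, the claim gives a nontrivial sequence $C_x\subseteq Y$ converging to $x$ on which $f$ is finite-to-one. If $A$ has infinite intersection with each of the countably many sets $f(C_x)$, then the closure of $f^{-1}(A)$ contains $U$. Hence $\cI$ is tame.

The claim also rules out (i), so (ii) holds. If $B\setminus U\in\cI$, then $\Int_H\cl B\subseteq\cl U$. By regularity, the sets $\Int_H\cl B$, $B\in\mathcal B$, form a countable $\pi$-base of $H$. So $G$ has a countable $\pi$-base too, and a topological group with this property is metrizable.
\end{proof}

In the last proof, homeomorphisms are built by the classical back-and-forth method with small perturbations of the identity. The perturbations will also define the topology of the space.

\begin{proof}[Proof of Theorem \ref{square}]
Let $L$ be the Banach space of all $x\in(\mathbb R^2)^\omega$ with $\|x\|=\sum_k2^{-k}|x(k)|_1<\infty$. For $x,y\in L$ put
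$$b(x,y)=\sum_k|\det(x(k),y(k))|\in[0,\infty].$$
The function $b$ is symmetric, and $b(x,x)=0$. Moreover, $b(\sum_nt_nv_n,y)\le\sum_n|t_n|\,b(v_n,y)$ for every series convergent in $L$.

We will construct sequences $(v^\alpha_n)_{n\in\omega}$ in $L$, for $\alpha<\cc$, such that
\begin{equation}\label{summable}
\sum_{m,n}b(v^\alpha_m,v^\beta_n)<\infty\qquad\text{for all }\alpha,\beta.
\end{equation}
Put $q_\beta(x)=\sum_nb(x,v^\beta_n)$. Then \eqref{summable} says that $\sum_mq_\beta(v^\alpha_m)<\infty$, and this condition is symmetric in $\alpha$ and $\beta$.

Let $(v^0_n)$ list the vectors which equal $(2^{-k},0)$ or $(0,2^{-k})$ at some $k$ and vanish elsewhere. Then $q_0=\|\cdot\|$, and \eqref{summable} holds for $\alpha=\beta=0$. For $1\le\alpha\le\cc$, let $E_\alpha\subseteq L$ be the linear span of all sums $\sum_nt_nv^\beta_n$, where $\beta<\alpha$ and $(t_n)$ is bounded. By \eqref{summable}, these series converge in $L$, and the $q_\beta$, $\beta<\alpha$, are finite seminorms on $E_\alpha$. We give $E_\alpha$ the topology that they generate. Since $b(x,\sum_nt_nv_n^\beta)\le\sup_n|t_n|\,q_\beta(x)$, the function $b(\cdot,y)$ is a continuous seminorm on $E_\alpha$ for each $y\in E_\alpha$. Our space will be $E=E_\cc$.

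\smallskip
\emph{The recursion.} List all pairs of countable subsets of $L$ in type $\cc$, each pair cofinally often. Let $(D,D')$ be the pair with index $\alpha\ge1$. Unless both sets are dense subsets of $E_\alpha$, put $v^\alpha_n=0$ for all $n$. If both are, enumerate them and proceed as follows.

Before step $m$ we have a finite set $F_m\subseteq D$ and a map $h_m(x)=x+\sum_{i<m}\varphi_i(x)v_i$ with $h_m(F_m)\subseteq D'$, starting from $F_0=\emptyset$. Here $v_i\in E_\alpha$, the functions $\varphi_i:L\to[0,1]$ are Lipschitz, and
\begin{equation}\label{small}
\operatorname{Lip}(\varphi_i)\,\|v_i\|\le2^{-i-2},\qquad\sum_{j<i}b(v_i,v_j)\le2^{-i}.
\end{equation}
By the contraction principle, $h_m$ is a bijection of $L$. It maps $E_\alpha$ continuously onto itself.

If $m$ is even, let $z$ be the first point of $D\setminus F_m$. If $m$ is odd, let $z=h_m^{-1}(d')$, where $d'$ is the first point of $D'\setminus h_m(F_m)$. In both cases $z\in E_\alpha\setminus F_m$. Fix, by a rule depending only on $z$ and $F_m$, a Lipschitz function $\varphi_m:L\to[0,1]$ which vanishes on $F_m$ and equals $1$ on a norm neighborhood of $z$. For even $m$, put $d=z$ and choose $d'\in D'$ close to $h_m(z)$. For odd $m$, choose $d\in D$ close to $z$, with $\varphi_m(d)=1$. Put $v_m=d'-h_m(d)$ and $F_{m+1}=F_m\cup\{d\}$, so that $h_{m+1}(d)=d'$. By density, $v_m$ can be placed in any given neighborhood of $0$ in $E_\alpha$. In particular, we can maintain \eqref{small}.

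This procedure has only countably many finite runs. Consider the pairs $(\rho,\Gamma)$, where $\rho$ is a finite run and $\Gamma\subseteq\alpha$ is finite. Say that $(\rho',\Gamma')$ extends $(\rho,\Gamma)$ if $\rho'$ extends $\rho$, $\Gamma'\supseteq\Gamma$, and $q_\beta(v_m)\le2^{-m}$ for every $\beta\in\Gamma$ and every new step $m$. This partial order is $\sigma$-centered. The conditions with $\beta\in\Gamma$ are dense for each $\beta<\alpha$, and so are the conditions with $\rho$ of length at least $n$, for each $n$.

By Bell's theorem \cite{Be}, any family of fewer than $\mathfrak p$ dense subsets of a $\sigma$-centered partial order is met by a filter. We obtain an infinite run with $\sum_mq_\beta(v_m)<\infty$ for all $\beta<\alpha$. By \eqref{small} and $b(v_m,v_m)=0$, we also have $\sum_{m,n}b(v_m,v_n)<\infty$. So putting $v^\alpha_m=v_m$ preserves \eqref{summable}.

\smallskip
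\emph{The space $E$ is \CDH.} It contains all finitely supported vectors, and each $x\in E$ is the limit in $E$ of its finite truncations. So $E$ is separable. Let $D,D'$ be countable dense subsets of $E$. Since $\cc$ has uncountable cofinality, this pair is listed at a stage $\alpha$ with $D\cup D'\subseteq E_\alpha$, and then both sets are dense in $E_\alpha$. For the run chosen at that stage, put
$$g(x)=\sum_m\varphi_m(x)v_m,\qquad h(x)=x+g(x).$$
The map $g$ is $\frac12$-Lipschitz on $L$, so $h$ is a homeomorphism of $L$. Since $h=h_m$ on $F_m$, we have $h(D)=D'$. Since $g(L)\subseteq E$, we have $h(E)=E$.

For every $\beta<\cc$,
$$q_\beta(g(x)-g(y))\le\sum_m|\varphi_m(x)-\varphi_m(y)|\,q_\beta(v_m),$$
so \eqref{summable} shows that $g:L\to E$ is continuous. The inclusion $E\to L$ is continuous as well. Hence both $h=\mathrm{id}+g$ and $h^{-1}=\mathrm{id}-g\circ h^{-1}$ are continuous on $E$.

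\smallskip
\emph{The space $E\times E$ is meager.} The sets $\{(x,y)\in E\times E:b(x,y)\le N\}$, $N\in\omega$, are closed and cover $E\times E$. Suppose that one of them has an interior point. By bilinearity of the determinant, $b\le4N$ on a neighborhood of $(0,0)$. So there are $M>0$ and a finite set $\Gamma\subseteq\cc$ containing $0$ such that
$$b(x,y)\le M\,q(x)\,q(y)\quad\text{for all }x,y\in E,\qquad\text{where }q=\sum_{\alpha\in\Gamma}q_\alpha.$$
Reindex the family $(v^\alpha_n)_{\alpha\in\Gamma,\,n\in\omega}$ as $(w_i)_{i\in\omega}$. Let $w^k_i\in E$ equal $w_i(k)$ at $k$ and vanish elsewhere, and put $a_k=\sum_{i,j}|\det(w_i(k),w_j(k))|$. Then $a_k>0$ because $0\in\Gamma$, and $\sum_ka_k<\infty$ by \eqref{summable}. On the other hand,
$$a_k=\sum_{i,j}b(w^k_i,w^k_j)\le M\Big(\sum_iq(w^k_i)\Big)^2=Ma_k^2.$$
Thus $a_k\ge1/M$ for all $k$, a contradiction.
\end{proof}

\end{document}
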